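# Four Towers of Logarithms in the Static Potential of $\mathcal N=4$ Supersymmetric Yang-Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** At weak coupling the static potential of planar $\mathcal N=4$ supersymmetric Yang-Mills theory contains logarithms of the coupling. Their two highest powers are known at every order. We sum the third and the fourth by extending the quantization condition for two nearby Wilson lines to second order in their separation. The third tower is obtained in closed form for any angle between the scalar couplings. The fourth is obtained for equal couplings and contains one constant, which a single six-loop coefficient determines. We show that this constant vanishes if the Regge exponents of the Coulomb branch amplitude are cusp dimensions.

---

The force between static sources is one of the few unprotected quantities of planar $\mathcal N=4$ Yang-Mills theory that can be followed from weak to strong 't Hooft coupling $\lambda$. At large $\lambda$ it is described by a classical string [1]. At small $\lambda$ it is not a power series, because the binding energy supplies a second, softer scale, as it does in QCD [2]. The expansion is controlled only after the logarithms of the ratio of scales have been summed.

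The sources are described by the Wilson loop
$$W=\frac1N\,\mathrm{Tr\,P}\exp\oint\left(iA_\mu\,dx_\mu+\Phi\cdot n\,|dx|\right).\tag{1}$$
We take two antiparallel lines a distance $r$ apart, with unit vectors $n$ and $n'$ at an angle $\theta$. The potential is $-\alpha/r$, and the usual case is $\theta=0$. Define
$$g^2=\frac{\lambda}{16\pi^2},\qquad a=g^2\cos^2\frac\theta2,\qquad T=\frac{g^2}{a},\qquad \ell=\ln(8\pi e^{\gamma_E}a),\qquad x=8a\ell .$$
The logarithms are organized by expanding at fixed $x$:
$$\ln\frac{\alpha}{4\pi a}=x+aF_1(x)+a^2F_2(x)+a^3F_3(x)+\cdots .\tag{2}$$

Erickson, Semenoff, Szabo and Zarembo found the first logarithm, $\alpha\simeq4\pi a(1+x)$ [3]. Pineda showed that it exponentiates [4], and Stahlhofen summed the next-to-leading logarithms, $F_1$ [5]. The order $a^3$ was computed in [6]. Gromov and Levkovich-Maslyuk reached order $a^7$ with the Quantum Spectral Curve [7]. We shall use their result through order $a^5$, eq. (3.16) of [7], where $L=\ell/2$. Its logarithm is
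$$\ln\frac{\alpha}{4\pi a}=8a(\ell-1)+a^2(A_2\ell+B_2)+a^3(A_3\ell+B_3)+a^4(C_4\ell^2+A_4\ell+B_4)+\cdots,\tag{3}$$
with
$$\begin{aligned}
A_2&=96+\tfrac{32}3\pi^2T,& B_2&=-144-\tfrac83\pi^2+72\zeta_3T,\\
A_3&=1280-\tfrac{256}3\pi^2+(448\pi^2-192\zeta_3)T,& C_4&=2048\pi^2T-\tfrac{2560}3\pi^2,
\end{aligned}$$
and, at $\theta=0$,
$$\begin{aligned}
B_3&=-\tfrac{7040}3-\tfrac{4736}9\pi^2+\tfrac{4544}3\zeta_3+\tfrac{32}9\pi^4+128\pi^2\zeta_3-760\zeta_5,\\
A_4&=17920+\tfrac{25088}9\pi^2-5120\zeta_3+\tfrac{15872}{45}\pi^4-\tfrac{1024}3\pi^2\zeta_3+2880\zeta_5 .
\end{aligned}$$

More recently, two nearby lines have been treated as a problem of defect fusion [8]. Chernikov, Gromov and Sever derived a "Fusion Master Equation" for their spectrum at leading power in the separation [9]. Applied to the potential, it makes $\ln\alpha$ linear in $\ell$. The coefficient $C_4$ shows that this fails from $F_2$ onward. The reason is that the separation times the binding energy is $\alpha$ itself, so power corrections are also corrections in the coupling.

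In this Letter we compute these power corrections and obtain $F_2$ and $F_3$, the NNLL and N$^3$LL terms. To our knowledge only their first few Taylor coefficients were known. As in [4,5], we assume the standard separation into hard and soft momentum regions.

It is useful to treat parallel lines together with lines that meet at a small angle $\delta$. In radial quantization the latter are static sources on $S^3$ at distance $r=\delta$. Their energies $E_0,E_1,\dots$ are the dimensions of a cusp. We denote the energy by $-\epsilon$. Parallel lines are recovered as $\delta\to0$ with $\delta\epsilon=\alpha$ fixed.

A planar diagram lies on a strip bounded by the two lines. A hard subdiagram, with momenta of order $1/r$, is scaleless unless it touches both lines. If it does, it cuts the strip in two. It can then be replaced by products $|X\rangle\langle Y|$ of local operators, one ending the earlier piece and one beginning the later piece. The pieces do not interact. Each is computed in a soft theory whose diagrams are Taylor expanded in the separation $\mathbf r$. Summing the geometric series of hard insertions gives the condition
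$$\det\big(1-\mathcal K\,\hat G(\epsilon)\big)=0 .\tag{4}$$
Here $\mathcal K$ is the matrix of hard coefficients and $\hat G$ is the Laplace transform of the soft two-point functions. We define $\hat G$ by analytic continuation in the scaling dimensions. Other definitions differ by contact terms, which change $\mathcal K$ by terms of order $\mathcal K^2$.

The lowest operator that ends the strip is the straight gauge link $U$ joining the sources. The soft theory has a classically marginal coupling, $|\partial_tU\rangle\langle U|+\text{h.c.}$ We set it to its fixed point and put the remainder in $\mathcal K$. At $\mathbf r=0$ the soft theory is then a conformal line, and $U$ is a primary of dimension $\Delta=O(a)$.

To lowest order, $\mathcal K=(4\pi a/r)|U\rangle\langle U|$ and $\hat G=1/\epsilon$. Consider another term, of classical dimension $d$ and spin $j$, with coefficient $Cr^{d-1}$. The curvature of $S^3$ counts as dimension two. Rotational invariance requires $j$ further powers of $\mathbf r$ from the soft theory, so the relative effect of this term is $(C/a)(r\epsilon)^{d+j}$. Both $C$ and $r\epsilon$ are $O(a)$. Therefore $F_2$ and $F_3$ involve only
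$$(d,j)=(0,0),\ (1,0),\ (2,0),\ (2,1),\ (3,0).$$
In the scalar terms we need keep only $U$ and its derivatives. The primaries of dimension one are excluded by R-symmetry and by the exchange of the lines. Higher scalar primaries are orthogonal to $U$ at $\mathbf r=0$, which costs another factor $(r\epsilon)^2$. At second order they contribute at most $C^2(r\epsilon)^2=O(a^4)$.

The three terms with $d+j$ odd, which include the dipole coupling $(2,1)$, have coefficients polynomial in $\mathbf r$. The other coefficients are $1/r$ times a polynomial. We now show that the polynomial terms have $C=O(a^2)$ at fixed $x$. Since $a\ell$ is of order one, they must be absent at one loop and free of logarithms at two loops.

We use ten-dimensional notation and background Feynman gauge. The lines have null tangents $p=(1,-in)$ and $p'=(-1,-in')$. At one loop the hard diagram is a single rung whose ends differ in time by $\tau$. Expanded in the background, its integrand is a polynomial in $\tau$ and $\mathbf r$ times an integer power, or the logarithm, of $\tau^2+r^2$. Odd powers of $\tau$ integrate to zero, and even powers give odd powers of $r$. No polynomial term arises.

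At two loops the same count disposes of the self-energy of the rung. A propagator with both ends on one line is scaleless, and its singular part is proportional to $p^2=0$. For two rungs, subtracting the iteration already contained in (4) leaves factors $|\tau-\tau'|^k$. Polynomial terms come from even $k$, and they factorize into finite one-loop integrals.

There remains the graph with two legs on one line, ordered by $\frac12+\frac12\mathrm{sgn}(t_1-t_2)$. By time reflection and dimensional analysis, the polynomial terms come from the first $\frac12$. The two legs are then classical fields $b_1,b_2$ of an infinite line. They create a current $J$, and the graph is the potential of $J$ at the other line.

In $J$, a background operator of dimension $d$ multiplies a function of degree $d-3$ in the transverse position $\mathbf y$. For $d=3$ the rotationally invariant part is a constant, and Poisson's equation gives no logarithm. For $d\le2$ the current is at most linear in the field strength, which we may take to act on $b_1$:
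$$b_1=p\,\chi_1+\beta,\qquad b_2=p\,\chi_2,\qquad \chi_{1,2}\propto1/|\mathbf y|,\qquad \beta_M\propto F_{MN}p_N|\mathbf y| .$$
We have $p\cdot b_{1,2}=0$. The gauge condition gives $p\cdot D\chi_2=0$ and $p\cdot D\chi_1=-\partial_i\beta_i$. The cubic vertex therefore reduces to
$$J_M\propto b_1\cdot D\,b_{2M}-b_2\cdot D\,b_{1M}=p_M\,\partial_i(\chi_2\beta_i)=0,\tag{5}$$
because $\chi_2\beta_i$ is constant. This establishes $C=O(a^2)$. The terms $(2,1)$ and $(3,0)$ thus first contribute to $F_4$, and we drop them.

We next need the two-point function of $U$ to order $\mathbf r^2$. Moving the lines apart by a translation, a rotation or a special conformal transformation gives the profile $r(t)=r_0+r_1t+r_2t^2$. It is a triplet under the $SL(2,\mathbb R)$ of the soft line. There are two invariants of second order in the profile,
$$\delta^2=r_1^2-4r_0r_2,\qquad z=\frac{r(t_1)\,r(t_2)}{(t_1-t_2)^2}.$$
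To see this, put the two points at $0$ and $\infty$, where only $r_1^2$ and $r_0r_2$ are dilatation invariant. For parallel lines $z=r^2/t^2$, and on the sphere $z=\delta^2/[4\sinh^2(t/2)]$.

In a frame where $r$ is constant, locality and dimensional analysis restrict the anomalous dimension of $U$ to
$$\Delta+\kappa\,r^2\partial_t^2+\kappa'\delta^2 .$$
Mixing with other primaries does not affect the two-point function at this order. Renormalize $U$ at the local scale $1/r(t)$, so that this function is invariant. Its dependence on $\ln r$ is fixed by the anomalous dimension. The remaining correction is bilinear in the profile. Hence
$$G\propto z^\Delta(1+bz+b'\delta^2)+(\kappa\,r^2\partial_t^2+\kappa'\delta^2)\,z^\Delta\ln z ,\tag{6}$$
with constants $b,b'=O(a)$.

The Laplace transform of (6) follows from
$$r^2\partial_t^2z^\Delta=2\Delta(2\Delta+1)z^{\Delta+1}+\Delta^2\delta^2z^\Delta,\qquad
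\int_0^\infty\! dt\,e^{-\epsilon t}z^\Delta=\delta^{2\Delta}\,\Gamma(1-2\Delta)\frac{\Gamma(\epsilon+\Delta)}{\Gamma(\epsilon+1-\Delta)} .$$
The term $bz$ multiplies $\hat G$ by a polynomial in $\epsilon$, and the logarithm shifts $\Delta$. Condition (4) becomes
$$\delta=(2e^{\gamma_E}\delta)^{2D}\,\frac{\Gamma(\epsilon+D)}{\Gamma(\epsilon+1-D)}\,H,\tag{7}$$
$$D=\Delta+\delta^2(\kappa\epsilon^2+\kappa'),\qquad H=h\left[1+u\,\delta\epsilon+\delta^2(c\,\epsilon^2+c')\right],$$
up to relative corrections of order $a\delta^3$ and $\delta^4$. All coefficients are power series in $a$. The series $c$ and $c'$ start at order one and the others at order $a$. Keeping only $\Delta$ and $h$ gives the equation of [9].

For parallel lines the ratio of gamma functions tends to $\epsilon^{2D-1}$. Taking the logarithm of (7) gives
$$\ln\frac{\alpha}{4\pi a}=\sigma+\rho\,\ell+(1+\rho)\Big\{u\alpha+\alpha^2\big[c+2\kappa\ln(2e^{\gamma_E}\alpha)\big]\Big\}+O(a^4).\tag{8}$$
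Here $\rho=2\Delta/(1-2\Delta)$, and $\sigma=(1+\rho)\ln(h/4\pi a)$ is a power series. The error is at fixed $x$. All the logarithms in $F_2$ and $F_3$ are now determined by a few constants.

The leading terms of $c$ and $\kappa$ can be computed directly. With $y^2=\tau^2+r^2$, the rung is
$$-2g^2p_Mp'_N\Big[\frac{\delta_{MN}}{y^2}+\frac{X_{MN}}4\ln y^2\Big],\qquad X_{MN}=2i[F_{MN},\cdot\,]+\delta_{MN}[\Phi_I,[\Phi_I,\cdot\,]],$$
where $p\cdot p'=-2/T$. Put $\varphi=\Phi\cdot(n+n')/2$. At the beginning of a strip, $\partial_tU=-2\varphi$ and $\partial_t^2U=-2D_t\varphi$, up to terms that do not contribute at this order.

There are three scalar corrections of dimension two. First, the tilt of the rung gives a factor $1+\epsilon^2\tau^2/8$ on each side. Second, $p_Mp'_NF_{MN}=-2iD_t\varphi$ gives $g^2\epsilon^2\ln y^2$ on each side. Third, the double commutator contains $-2\Phi_I\otimes\Phi_I$, with one field on each side. Its component along $n+n'$ is $-T\epsilon^2/2$, which gives $-\frac12g^2\epsilon^2\ln y^2$. Altogether, in dimensional regularization,
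$$\mathcal K=\int d\tau\Big[\frac{4a}{y^2}\Big(1+\frac{\epsilon^2\tau^2}4\Big)+\frac32g^2\epsilon^2\ln y^2\Big]=\frac{4\pi a}r\Big[1+\frac{3T-1}4\,r^2\epsilon^2\Big].$$

The same rung, when soft, renormalizes $U$. It replaces the link by a tilted one centered at a time later than $|\tau|/2$, and so multiplies $U$ by
$$\int d\tau\,\frac{e^{-\epsilon|\tau|/2}}{\epsilon}\Big[\frac{4a}{y^2}\Big(1+\frac{\epsilon^2\tau^2}8\Big)+g^2\epsilon^2\ln y^2\Big].$$
After expansion in $r^2$, the coefficient of $\int_0d\tau/\tau$ is $-4a-(g^2-\frac23a)r^2\epsilon^2$. Contractions between the link and a line produce only the vector $F_{iM}$ at this order.

Finally, consider a soft rectangle of length $t$ at one loop. The coefficient of $r^2/t^2$ is $-\frac43a$ from the rung and $2g^2$ from the exchange between the two links. The sum is $2\kappa$, which is exactly what the logarithm in (6) supplies. Thus $b=O(a^2)$, and $b$ does not affect the leading term of $c$. We have found
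$$\Delta=4a+\cdots,\qquad \kappa=g^2-\tfrac23a+\cdots,\qquad c=\tfrac14(3T-1)+\cdots .\tag{9}$$

Insert (9) in (8) and write $u=u_1a+\cdots$. The coefficient of $a^4\ell^2$ is
$$2048\pi^2T-\tfrac{2560}3\pi^2+128\pi u_1 .$$
The first two terms are precisely $C_4$, so $u_1=0$ for every $\theta$. The coefficients $A_2,B_2,A_3$ fix $\sigma$ and $\rho$. We recover the known $F_1=-8+(12+\frac43\pi^2T)x$ and obtain
$$\boxed{\begin{aligned}F_2={}&-144+\tfrac43\pi^2-12\pi^2T+72\zeta_3T+(160+28\pi^2T-24\zeta_3T)\,x\\&+\pi^2e^{2x}\big[12T-4+(4T-\tfrac83)x\big].\end{aligned}}\tag{10}$$
The corresponding dimension is
$$\Delta=4a+(16+\tfrac{16}3\pi^2T)a^2+(128+\tfrac{80}3\pi^2T-96\zeta_3T)a^3+\cdots .\tag{11}$$

For $F_3$ we need the next terms of $c$ and $\kappa$. Because (7) also holds on the sphere, they can be read off from the two lowest cusp dimensions. From now on $\theta=0$. Let $\phi=\pi-\delta$ and $\xi=\tan(\phi/2)$. The ground state is [10]
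$$E_0=-2a\phi\xi+a^2\Big\{\tfrac43\phi(\pi^2-\phi^2)\xi-4\xi^2\big[\mathrm{Re\,Li}_3(e^{2i\phi})-\zeta_3+\phi\,\mathrm{Im\,Li}_2(e^{2i\phi})\big]\Big\}+\cdots .$$

The first excited state, $E_1=1+4a+e_2a^2+e_3a^3+\cdots$, was obtained by Brüser, Caron-Huot and Henn as a Regge exponent of a scattering amplitude [11]. They checked the identification at two loops, and $e_3$ agrees at $\phi=0$ with the spectral curve [12]. For real angles, eq. (3.7) of [11] reads
$$\begin{aligned}
e_2={}&\frac{4\phi(\pi^2-\phi^2)}{3\xi}-16\phi\xi+8\phi^2-\tfrac83\pi^2-16,\\
e_3={}&32\phi^2\xi^2+\xi\big[(192+16\pi^2)\phi-\tfrac{112}3\phi^3-128I_0\big]+128I_1\\
&-(48+16\pi^2)\phi^2+\tfrac{40}3\phi^4+128+\tfrac{32}3\pi^2-96\zeta_3+\tfrac83\pi^4\\
&-\xi^{-1}\big[64I_2+(\tfrac{16}3\pi^2-48\zeta_3+\tfrac{88}{45}\pi^4)\phi-(\tfrac{16}3+\tfrac{32}9\pi^2)\phi^3+\tfrac85\phi^5\big].
\end{aligned}$$
Here $I_0=\int_0^\phi\psi\cot\psi\,d\psi$ and $I_{k+1}=\int_0^\phi I_k\,d\psi$.

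With $\Lambda=\ln2\delta$, the small-$\delta$ expansions are $I_0\simeq\pi\Lambda-\delta-\pi\delta^2/6$, $I_1\simeq\pi\delta(1-\Lambda)$ and $I_2\simeq3\pi\zeta_3/4$. The last bracket in $e_3$ vanishes at $\delta=0$. It follows that
$$\begin{aligned}
E_0={}&a\Big[-\frac{4\pi}\delta+4+\frac{\pi\delta}3-\frac{\delta^2}3\Big]\\
&+a^2\Big[\frac{32\pi(1-\Lambda)}\delta+16+\frac{16\pi^2}3+\pi\delta\Big(\frac{16\Lambda}3-\frac{104}9\Big)-\frac{8+4\pi^2}9\delta^2\Big]+\cdots,\\
e_2={}&-\frac{32\pi}\delta+16+\frac{16\pi^2}3-\frac{40\pi\delta}3+\frac{16+4\pi^2}3\delta^2+\cdots,\\
e_3={}&\frac{128\pi^2}{\delta^2}-\frac{32\pi}\delta\Big(1+\frac{5\delta^2}{12}\Big)\Big(8\Lambda-4+\frac{4\pi^2}3\Big)+128+\frac{400\pi^2}3-96\zeta_3+O(\delta^2).
\end{aligned}\tag{12}$$

On the other hand, solving (7) near the first two poles of $\Gamma(\epsilon+D)$ gives
$$E_0=D-\Xi+O(a^3),\qquad E_1=1+D-2D\,\Xi+2D\,\Xi^2+O(a^4),\qquad \Xi=\frac H\delta(1+2D\Lambda).\tag{13}$$
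In each formula $D$ and $H$ are evaluated at $\epsilon=-E_n$. The terms omitted from (7) first enter $E_0$ at order $a^3$ or $\delta^3$, and $E_1$ at order $a^3\delta^2$ or $\delta^3$. They do not affect (12).

Matching the ground state gives
$$h=4\pi a(1-8a+\cdots),\qquad c'=-\tfrac1{12}+\tfrac{20}9a+\cdots,\qquad \kappa'=-\tfrac13a-\tfrac{8+4\pi^2}9a^2+\cdots .$$
Write $\kappa=\kappa_1a+\kappa_2a^2+\cdots$ and $c=c_0+c_1a+\cdots$. For the excited state, $\epsilon^2=1+8a-64\pi a^2/\delta+\cdots$. The terms $a\delta^2$, $a^2\delta$, $a^2\delta^2$ and $a^3\delta$ of $E_1$ give, in that order,
$$\kappa_1-\tfrac13=0,\qquad c_0-\tfrac1{12}=\tfrac5{12},$$
$$\kappa_2+8\kappa_1-\tfrac{8+4\pi^2}9=\tfrac{16+4\pi^2}3,\qquad c_1+8c_0+\tfrac{20}9+\tfrac{4+\pi^2}3+2\kappa_1=0 .$$
Therefore
$$\kappa=\tfrac13a+\tfrac{16}9(2+\pi^2)a^2+\cdots,\qquad c=\tfrac12-\big(\tfrac{74}9+\tfrac13\pi^2\big)a+\cdots .\tag{14}$$

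The matching is overdetermined. The leading terms of (14) agree with the diagrammatic values (9). The singular terms of $e_2$ and $e_3$, and all the logarithms in (12), come out with no further freedom. The constant in $e_3$ must be the $a^3$ coefficient of (11) plus $\frac{320}3\pi^2$, and it is. This last test relates a three-loop amplitude to the order $a^4$ of the potential, and it confirms $u_1=0$ independently.

Now write $u=va^2/4\pi+\cdots$. Substitute (14) and $\alpha=4\pi ae^x(1+aF_1+\cdots)$ into the right side of (8). The linear part of $F_3$ is fixed by $F_3(0)=B_3$ and $F_3'(0)=A_4/8$. The result is
$$\boxed{\begin{aligned}F_3={}&s_0+s_1x+v\,(e^x-1-x)\\&+\tfrac{16}9\pi^2e^{2x}\big[-110-3\pi^2+(116+16\pi^2)x+(18+2\pi^2)x^2\big],\end{aligned}}\tag{15}$$
where
$$\begin{aligned}
s_0&=-\tfrac{7040}3-\tfrac{992}3\pi^2+\tfrac{4544}3\zeta_3+\tfrac{80}9\pi^4+128\pi^2\zeta_3-760\zeta_5,\\
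s_1&=2240+\tfrac{1600}3\pi^2-640\zeta_3+\tfrac{1184}{45}\pi^4-\tfrac{128}3\pi^2\zeta_3+360\zeta_5 .
\end{aligned}$$

To display the individual logarithms, let $\alpha=4\pi a\sum w_{k,m}\,a^kx^m/m!$, so that $w_{k,m}$ belongs to the order $a^{k+m+1}$. At order $a^6$,
$$\begin{aligned}
w_{2,3}&=512+\tfrac{1168}3\pi^2+\tfrac{16}3\pi^4,\\
w_{3,2}&=640+\tfrac{512}3\pi^2+\tfrac{3584}3\zeta_3+\tfrac{13088}{45}\pi^4+\tfrac{512}3\pi^2\zeta_3-40\zeta_5+v .
\end{aligned}\tag{16}$$
The six-loop coefficient of $a^6L^2$ in $\alpha/4\pi$, given in Appendix C of [7], is $128\,w_{3,2}$ at $T=1$. This one number determines $v$, and with it the whole tower. We have not used or compared with the six- and seven-loop terms of [7].

There is also a direct argument that $v=0$. It adapts the compensation of Regge poles found by Mandelstam [13], and it needs one further assumption. By dual conformal symmetry, the four-point Coulomb branch amplitude $M(s,t)$ has the expansion [11]
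$$\frac{1+Y}{1-Y}\,M=\sum_nR_n(t)\,Y^{E_n},\qquad s\propto\frac{(1-Y)^2}Y,\qquad t=4m^2\sin^2\frac\phi2 .\tag{17}$$
We assume that the exponents in (17) are cusp dimensions to all orders. This extends the proposal of [11], and we do not prove it.

The lowest bound state of two W bosons occurs where $E_0=-1$ [14], that is, at $\delta\simeq4\pi a$. There $M$ has a pole in $t$. Its residue is the lowest $SO(4)$ partial wave, which is proportional to $s$. The residue of the left side of (17) is then proportional to $Y^{-1}-Y$, so some exponent must equal $+1$ at the same angle. At weak coupling the only candidate is $E_1$.

Equation (7) therefore holds at both $\epsilon=1$ and $\epsilon=-1$. The function $D$ is even in $\epsilon$, and
$$\frac{\Gamma(1+D)}{\Gamma(2-D)}=\frac{\Gamma(D-1)}{\Gamma(-D)} .$$
Hence $H$ takes the same value at the two points, up to the omitted terms. This means $u\delta=O(a^4)$, or $u=O(a^3)$. We recover $u_1=0$, which was found above without the assumption, and we obtain
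$$v=0 .\tag{18}$$

The main results of this Letter are (10) and (15). They give the third and fourth highest powers of $\ln\lambda$ in the static potential at every order. The first terms beyond the existing seven-loop calculation, at order $a^8$, are
$$\begin{aligned}
w_{2,5}&=1648+2880\pi^2-48\zeta_3+\tfrac{160}9\pi^4,\\
w_{3,4}&=20224+\tfrac{68672}3\pi^2-\tfrac{2560}3\zeta_3+\tfrac{226976}{45}\pi^4-\tfrac{128}3\pi^2\zeta_3+680\zeta_5+\tfrac{256}{27}\pi^6+11v .
\end{aligned}$$
Only the value (18) relies on the all-order form of (17).

The two new towers differ in kind from the first two. They contain $e^{2x}$, which comes from the size of the pair as seen by soft radiation. One might have expected the dipole operator to bring in a scaling dimension of its own at this point. Equation (5) shows that it does not through N$^3$LL. To this accuracy the logarithms are governed by a single exponent, $\Delta+\kappa\alpha^2$, which depends on the binding energy.
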